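# Stability threshold of two-dimensional dipolar bosons with weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional dipolar condensate with a small roton gap $\Delta$, in a box of side $L$ and a Gaussian random potential of strength $R$, using the full nonlinear Gross–Pitaevskii equation. We prove that a stable, weakly modulated state exists and is unique for $R\ln L\le c\Delta^6$, and that there is none for $R\ln L\ge C\Delta^6$. This replaces the existing validity criterion $R\ll\Delta^3$. We also prove that every such state obeys the Huang–Meng formulas, with a controlled relative error. The normal fraction is therefore at most of order $\Delta^3/\ln L$: the weakly modulated condensate is destroyed while it is still almost entirely superfluid.

---

A dipolar Bose gas confined to a plane and polarized perpendicular to it can develop a ring of roton excitations [1,2]. As the roton softens, the static response at its wave number diverges, and a cubic coupling between density waves favors a first-order transition to a triangular crystal [3,4]. The enhanced response has recently been observed at the boundary of a uniform dipolar superfluid [5].

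Such a gas should be very sensitive to disorder. The standard description is the theory of Huang and Meng [6,7], extended to three-dimensional dipolar gases in Ref. [8]. Its disorder-induced depletion is the deformation of the mean-field condensate at lowest order in the potential [9]. Boudjemâa [10] applied it to the two-dimensional rotonic gas and found that the depletion and the normal fraction grow as $R/\Delta^3$. He proposed the smallness of this quantity as the validity criterion, concluded that disorder can destroy superfluidity near the roton instability, and left the nonperturbative problem open. The extension to correlated disorder [11] is at the same order.

Beyond this order, disordered planar condensates with contact interactions have been studied numerically [12]. Closest to the present work, Corson, Wilson and Bohn [13] showed, numerically and by first-order perturbation theory, that a weak periodic lattice destabilizes a rotonic condensate. The lattice is amplified by the mean field and couples pairs of degenerate rotons. The role of rare regions at a spinodal is known from the random-field Ising model [14].

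In this paper we show that the mechanism of Ref. [13], acting in rare regions, sets the limit of the disordered condensate, and we locate this limit up to a constant factor. To our knowledge this is the first nonperturbative determination of it. The proof excludes all weakly modulated stable states beyond the threshold, including any that are not connected to the uniform gas.

We work at zero temperature in Gross–Pitaevskii theory, on a periodic square of side $L$. We set $\hbar=m=k_r=1$, where $k_r$ is the roton wave number. An overbar denotes a spatial average, $\mathbb E$ a disorder average, and $(h,h')=\int h^*h'$. We also write $\langle k\rangle=1+|k|$. Let the density be $n\rho$, with $\rho=1+u>0$ and $\bar u=0$. The energy divided by $n$ is

$$
\int\Big[\frac{|\nabla\rho|^2}{8\rho}+U\rho+\frac12\rho\,v\rho\Big],\tag{1}
$$

where $v$ multiplies each Fourier component by $v(k)$, the interaction times $n$. The clean spectrum is $\varepsilon_k=k\sqrt{\omega(k)}$, with $\omega(k)=k^2/4+v(k)$. We assume that $\omega$ is a $C^2$ function of $k=|\mathbf k|\in[0,\infty)$, that $\omega(1)=\Delta^2$ and $\omega'(1)=0$, and that

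$$
C_0^{-1}\le\frac{\omega(k)}{\Delta^2+(k-1)^2}\le C_0,\qquad|\omega''|\le C_0,\qquad|v|\le C_0\langle k\rangle .\tag{2}
$$

The interaction of Refs. [2,10,11] gives exactly $\omega=\Delta^2+(k-1)^2/4$. The full quasi-2D dipolar kernel is also covered when its soft minimum is unique and nondegenerate.

The potential is real, Gaussian and homogeneous, with $\bar U=0$ and Fourier coefficients satisfying

$$
\mathbb E|U_{\mathbf k}|^2=R\,S(k)/L^2,\qquad S(1)=1.\tag{3}
$$

The fixed shape $S$ is bounded, continuous at $k=1$, and decays faster than any power. This includes the Gaussian correlations of Ref. [11] and white noise cut off at any fixed momentum above $k_r$. We vary $R$ by rescaling a given realization.

A *state* is a smooth solution of the stationary equation

$$
\omega u+\Pi\,[U+N(u)]=0,\qquad N(u)=\frac{u\nabla^2u}{4\rho}+\frac{|\nabla u|^2}{8\rho^2},\tag{4}
$$

where $\Pi f=f-\bar f$ accounts for the chemical potential. Dropping $N$ gives the Huang–Meng approximation $u_1=-\omega^{-1}U$. The second variation of (1) is

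$$
Q_u[h]=(h,\omega h)+\frac14\int\big(\alpha|\nabla h|^2+\beta|h|^2\big),\qquad
\alpha=-\frac u\rho,\quad\beta=\frac{\nabla^2u}{\rho}\cdot\frac1\rho-\frac{|\nabla u|^2}{\rho^3}.\tag{5}
$$

A state is *stable* if $Q_u[h]\ge0$ whenever $\bar h=0$. This is equivalent to the reality of its Bogoliubov frequencies, since their squares are the eigenvalues of the product of $Q_u$ with the positive operator $-\nabla\cdot\rho\nabla$. Metastable states are therefore included. A state is *weakly modulated* if $\|u\|_\infty\le\delta$, where $\delta$ is the constant in the following theorem.

**Theorem 1.** *There are positive constants $\delta,\Delta_0,c,C$, depending only on $C_0$ and $S$, with the following property. Let $0<\Delta\le\Delta_0$ and $L\ge C/\Delta$. With probability at least $1-L^{-c}$, for all $R>0$:*

*(a) If $R\ln L\le c\Delta^6$, there is exactly one stable, weakly modulated state.*

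*(b) If $R\ln L\ge C\Delta^6$, there is none.*

*(c) Every stable, weakly modulated state has $\|u\|_\infty\le C\Delta$.*

The exponent has a simple origin. A roton wave packet of size $1/\Delta$ feels a potential of amplitude $\sqrt R\,\Delta$ and responds with amplitude $\sqrt R/\Delta$. It couples the two rotons that complete an equilateral triangle with it, and this coupling competes with their stiffness $\Delta^2$. The largest packet in the box gains a factor $\sqrt{\ln L}$. The proof must show that nonlinear screening cannot prevent this instability.

We first introduce norms that measure wave packets, of the type used in Sjöstrand's algebra [15]. Below, $\lesssim$ means an inequality up to a constant independent of $\Delta,R,L$ and of the small resolution $\lambda$. Let $\chi\ge0$ be smooth, even and supported in $(-1,1)^2$, with $\sum_{j\in\mathbb Z^2}\chi(p-j)=1$. Let $P_j$ be the Fourier multiplier $\chi(\mathbf k/\lambda-j)$. Define $\tilde P_j$ in the same way from an even bump that equals 1 on the support of $\chi$ and vanishes for $|p|\ge2$. Put

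$$
k_j=\lambda j,\qquad d_j=\big||k_j|-1\big|,\qquad \ell_j=\frac{\lambda^2}{\lambda^2+d_j^2},\qquad\mathcal A=\{j:d_j\le\tfrac14\}.
$$

We use a ring weight $r_j$, a background weight $b_j$ and a source weight $y_j$:

$$
r_j=\lambda^2\ell_j^{3/4}\mathbf 1_{\mathcal A}(j),\qquad
b_j=\frac{\lambda^{13/4}}{(\lambda+|k_j|)^{1/2}\langle k_j\rangle^{5/2}},\qquad
y_j=\begin{cases}\lambda^4,&j\in\mathcal A,\\ \lambda^{1/4}b_j,&j\notin\mathcal A.\end{cases}
$$

The norms are

$$
\|u\|_X=\sup_j\frac{\|P_ju\|_\infty}{r_j+b_j\langle k_j\rangle^{-2}},\qquad
\|f\|_Y=\sup_j\frac{\|P_jf\|_\infty}{y_j}.\tag{6}
$$

Let $z=r+b$. For derivatives of order $|a|\le2$ we have $\|P_j\partial^au\|_\infty\lesssim z_j\|u\|_X$. Moreover,

$$
\sum_jr_j\lesssim\lambda,\qquad\sum_jb_j\lesssim\lambda^{5/4},\qquad
\lambda^4\langle k_j\rangle^{-3}\lesssim y_j\lesssim\lambda^{1/4}b_j.\tag{7}
$$

In particular $\|u\|_\infty\lesssim\lambda\|u\|_X$. The weight in $\|\cdot\|_X$ changes by a bounded factor between neighboring cells, even at the edge of $\mathcal A$, where $r_j\lesssim b_j$. Hence replacing $\lambda$ by $\lambda/2$ increases $\|u\|_X$ by at most a fixed factor $C_*$.

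**Lemma 1.** *Let $\lambda\ge\Delta$. Then $\|\omega P_jf\|_\infty\lesssim(\lambda^2+d_j^2)\|P_jf\|_\infty$. If $d_j\ge4\lambda$, then also $\|\omega^{-1}P_jf\|_\infty\lesssim(\lambda^2+d_j^2)^{-1}\|P_jf\|_\infty$. The second bound holds for every $j$ with a constant depending on $\lambda/\Delta$.*

*Proof.* A multiplier is bounded on $L^\infty$ by the $L^1$ norm of its kernel. By the Hausdorff–Young and Hölder inequalities, that norm is controlled by the $W^{2,3/2}$ norm of the symbol. Multiply $\omega^{\pm1}$ by the symbol of $\tilde P_j$ and use the variable $p=\mathbf k/\lambda-j$. The bounds then follow from (2) and $|\omega'|\le C_0|k-1|$. The cusp at the origin contributes a $1/|\mathbf k|$ singularity to the second derivatives, which is locally in $L^{3/2}$. ∎

**Lemma 2.** *If $\|u\|_X,\|u'\|_X\le1$, then*

$$
\|N(u)-N(u')\|_Y\lesssim(\|u\|_X+\|u'\|_X)\,\|u-u'\|_X,\qquad
\|\alpha+u\|_Y+\|\beta-\nabla^2u\|_Y\lesssim\|u\|_X^2.\tag{8}
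$$

*Proof.* The product $P_if\,P_lf'$ contributes to $P_j(ff')$ only if $|i+l-j|_\infty\le2$. It therefore suffices to bound convolutions of the weights, allowing bounded shifts. We claim that

$$
(r*r)_j\lesssim\lambda^4\ \ (j\in\mathcal A),\qquad r*r\lesssim\lambda^{1/4}b,\qquad(z*b)_j\lesssim\lambda^{17/4}\langle k_j\rangle^{-3}.\tag{9}
$$

Sums over cells are bounded by $\lambda^{-2}\int d^2p$, and the radial integral of $\ell^{3/4}$ is $O(\lambda)$.

For the first bound, use $|\mathbf p|$ and $|\mathbf k-\mathbf p|$ as coordinates. The Jacobian is bounded, because a triangle with all sides in $[0.7,1.3]$ is uniformly nondegenerate. The result is $\lambda^4\lambda^{-2}\lambda^2$.

For the second, fix $|\mathbf p|\in[0.7,1.3]$. The angles $\theta$ for which $|\mathbf k-\mathbf p|^2=k^2+p^2-2kp\cos\theta$ lies in a given interval of length $\lambda$ have measure $\lesssim[\lambda/(\lambda+k)]^{1/2}$. The $s$-th such interval, counted from the value 1, carries weight $\ell^{3/4}\lesssim\langle s\rangle^{-3/2}$, which is summable. This gives $\lambda^{7/2}(\lambda+k)^{-1/2}$ for $k\le3$, and the convolution vanishes for larger $k$.

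For the third, $|\mathbf k-\mathbf p|^{-1/2}$ is uniformly integrable on these circles, so $r*b\lesssim\lambda^{17/4}\langle k\rangle^{-3}$. It is also locally square integrable in the plane, so $b*b\lesssim\lambda^{9/2}\langle k\rangle^{-3}$.

From (7) and (9) we obtain $z*z\lesssim y$ and $z*y\lesssim\lambda^{1/2}y$. A product of $s\ge2$ factors $\partial^au_i$ with $|a|\le2$ thus has $Y$ norm at most $C(C\lambda^{1/2})^{s-2}\prod_i\|u_i\|_X$. Expanding $1/\rho$ in powers of $u$ and summing proves (8). ∎

We next split the second variation as $Q_u[h]=(h,\omega h)+T_u[h]+W_u[h]$, where

$$
T_u[h]=\frac14\int\big(|h|^2\nabla^2u-u|\nabla h|^2\big)
$$

is the part linear in $u$. Let $\|h\|_\lambda^2=L^2\sum_{\mathbf k}[\lambda^2+(k-1)^2]\,|h_{\mathbf k}|^2$.

**Lemma 3.** *If $\|u\|_X\le1$, then $|T_u[h]|\lesssim\|u\|_X\|h\|_\lambda^2$ and $|W_u[h]|\lesssim\lambda^{1/2}\|u\|_X^2\|h\|_\lambda^2$.*

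*Proof.* Consider $\int f\,|\partial^ah|^2$ with $|a|\le1$. We show that it is $\lesssim\|h\|_\lambda^2$ if $\|P_jf\|_\infty\le z_j$, and $\lesssim\lambda^{1/4}\|h\|_\lambda^2$ if $\|P_jf\|_\infty\le b_j$. The lemma then follows from (7) and (8).

Write $h=h_{\mathcal A}+h_c$, with $h_{\mathcal A}=\sum_{j\in\mathcal A}P_jh$. We have $\|\partial^ah_{\mathcal A}\|_2\lesssim\lambda^{-1}\|h\|_\lambda$ and $\|\partial^ah_c\|_2\lesssim\|h\|_\lambda$. Terms containing $h_c$ are therefore $\lesssim\lambda^{-1}\|f\|_\infty\|h\|_\lambda^2$, and (7) applies.

In the first case, the remaining term is $\lesssim\sum_{i,j\in\mathcal A}z_{i-j}\|P_ih\|_2\|P_jh\|_2$. Schur's test with the vector $(\lambda^2+d_j^2)^{-1/2}$ bounds it by a constant times $\|h\|_\lambda^2$ times

$$
\sup_{i\in\mathcal A}\sum_{j\in\mathcal A}\frac{z_{i-j}}{\lambda^2+d_j^2}\le\lambda^{-4}\sup_{i\in\mathcal A}(r*z)_i\lesssim1 .
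$$

In the second case $z$ is replaced by $b$, and (9) gives $\lambda^{1/4}$. ∎

The next lemma is the main step. It shows that stability forces the packets on the ring to be much smaller than the norm (6) allows.

**Lemma 4.** *For each $\eta\in(0,1)$ there is $\lambda_0(\eta)>0$ such that the following holds. If $\Delta/\eta\le\lambda\le\lambda_0$, $L\ge10/\Delta$, $\|u\|_X\le1$, and $Q_u\ge0$ on functions of zero mean, then*

$$
\|P_ju\|_\infty\lesssim\eta^{1/2}\lambda^2\qquad(j\in\mathcal A),\tag{10}
$$

*with a constant independent of $\eta$.*

*Proof.* Put $\mathbf k=k_j$ and choose unit vectors $\mathbf q,\mathbf q'$ with $\mathbf q-\mathbf q'=\mathbf k$. Let $\mathbf t$ be a unit vector perpendicular to $\mathbf q'$. Let $F$ be real, smooth and supported in the unit disc, with $\|F\|_{C^{30}}\le1$. Let $\Theta$ be a fixed bump equal to 1 on $[-1,1]$ and supported in $[-2,2]$. With an arbitrary choice of origin, we test $Q_u$ on

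$$
\phi=e^{i\mathbf q\cdot\mathbf x}F(\lambda\mathbf x),\qquad
\phi'=e^{i\mathbf q'\cdot\mathbf x}\,\Theta(\lambda\mathbf t\cdot\mathbf x)\,\Theta(\eta\lambda\,\mathbf q'\cdot\mathbf x).
$$

Both supports fit in the box, and $\phi^*\phi'=e^{-i\mathbf k\cdot\mathbf x}F(\lambda\mathbf x)$. The second packet is elongated along its wave vector, which makes its energy small. Indeed, $\omega\lesssim\Delta^2+(k^2-1)^2$ gives $(h,\omega h)\lesssim\Delta^2\|h\|_2^2+\|(\nabla^2+1)h\|_2^2$. Hence

$$
(\phi,\omega\phi)\lesssim1,\qquad
(\phi',\omega\phi')\lesssim\frac{\Delta^2+\eta^2\lambda^2+\lambda^4}{\eta\lambda^2}\lesssim\eta+\frac{\lambda^2}{\eta}.\tag{11}
$$

For a smooth, compactly supported envelope $H$, the decay of its Fourier transform gives

$$
\Big|\int H(\lambda\mathbf x)e^{-i\mathbf p\cdot\mathbf x}f\Big|\le C_H\lambda^{-2}\sum_i\langle i-\mathbf p/\lambda\rangle^{-20}\|P_if\|_\infty.\tag{12}
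$$

For $f=u$ or $\nabla^2u$, the right side is $O(1)$ for every $\mathbf p$, and $O(\lambda^{3/4})$ at $\mathbf p=0$. For the coefficients of $W_u$ it is $O(\lambda)$, by (8) and $y_i\lesssim\lambda^3$. The diagonal terms involve only $\mathbf p=0$, so

$$
Q_u[\phi]=(\phi,\omega\phi)+O_\eta(\lambda^{3/4}),\qquad Q_u[\phi']=(\phi',\omega\phi')+O_\eta(\lambda^{3/4}).
$$

In the off-diagonal term we move $\nabla^2$ from $u$ onto $\phi^*\phi'$. Each derivative of an envelope costs a factor $\lambda$. Since $\mathbf q\cdot\mathbf q'=1-k^2/2$,

$$
Q_u(\phi,\phi')=(\phi,\omega\phi')-\frac{2+k^2}{8}\int e^{-i\mathbf k\cdot\mathbf x}F(\lambda\mathbf x)\,u+O_\eta(\lambda).\tag{13}
$$

Integration by parts shows that $\int\phi$ and $\int\phi'$ are $O_\eta(\lambda^{10})$. Since $Q_u$ is uniformly bounded on $H^1$, subtracting the means does not affect these estimates.

Now apply the Cauchy–Schwarz inequality to the two nonnegative forms $Q_u$ and $\omega$. For $\lambda\le\lambda_0(\eta)$, Eqs. (11) and (13) give $|\int e^{-i\mathbf k\cdot\mathbf x}F(\lambda\mathbf x)u|\lesssim\eta^{1/2}$. The kernel of $P_j$ is $\lambda^2e^{i\mathbf k\cdot\mathbf x}$ times a fixed Schwartz function of $\lambda\mathbf x$. A partition of unity writes that function as a sum of translates of such $F$'s with summable coefficients, which proves (10). ∎

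For the disorder we need two bounds of the same order. Put $\sigma=\sqrt{R\ln L}$.

**Lemma 5.** *With probability at least $1-L^{-c}$, for all sufficiently small dyadic $\lambda\ge C/L$,*

$$
\|P_jU\|_\infty\lesssim\lambda\sigma\langle k_j\rangle^{-7}\ \text{ for all }j,\qquad
\max_{d_j\le\lambda}\|P_jU\|_\infty\ge c_1\lambda\sigma.\tag{14}
$$

*In particular $\|U\|_Y\le C_1\sigma/\lambda^3$ and $\|U\|_{C^4}\lesssim\sigma$.*

*Proof.* The Gaussian variable $P_jU(\mathbf x)$ has variance $\lesssim R\lambda^2\langle k_j\rangle^{-16}$. By Bernstein's inequality, $\|P_jU\|_\infty$ is at most twice the maximum over a grid of $O(L^2)$ points. The Gaussian tail bound, summed over the grid, the cells and the $O(\ln L)$ scales, gives the first estimate.

For the second, choose $\gtrsim1/\lambda$ disjoint cells with $d_j\le\lambda$ in one quadrant. Choose also $\gtrsim(L\lambda)^2$ points separated by a large multiple of $1/\lambda$. This gives $\gtrsim L$ variables $\mathrm{Re}\,P_jU(\mathbf x)$, each with variance of order $R\lambda^2$. Different cells are independent. Within a cell the correlations are at most $1/2$, by Poisson summation and the continuity of $S$ at 1. Sudakov's inequality [16] then shows that the expected maximum is $\gtrsim\lambda\sigma$. By Gaussian concentration [16], the maximum falls below half its mean with probability at most $L^{-c}$. A union bound over the scales finishes the proof. ∎

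*Proof of Theorem 1.* Assume (14), and let $u$ be a stable state with $\|u\|_\infty\le\delta$. We prove (b) and (c) by induction on the resolution.

*Step 1: improving the norm.* Suppose that $\Delta/\eta\le\lambda\le\lambda_0$, $C_1\sigma\le\lambda^3$ and $\|u\|_X\le1$. Then $\|U+N(u)\|_Y\lesssim1$. Equation (4) and Lemma 1 give

$$
\|P_ju\|_\infty\lesssim\lambda^{1/4}b_j\langle k_j\rangle^{-2}\quad(j\notin\mathcal A),\qquad
\|P_ju\|_\infty\lesssim\lambda^2\ell_j\quad(j\in\mathcal A).
$$

For $d_j<4\lambda$ the second bound follows directly from $\|u\|_X\le1$. Combine it with (10), using $\min(\eta^{1/2},\ell_j)\le\eta^{1/8}\ell_j^{3/4}$. The result is

$$
\|u\|_X\lesssim\eta^{1/8}+\lambda^{1/4}.
$$

Fix a small $\epsilon\le1/C_*$, to be specified in Step 3. Then fix $\eta$ and a dyadic $\lambda_0$ so that this bound implies $\|u\|_X\le\epsilon$. Take $\Delta_0\le\eta\lambda_0$.

*Step 2: starting the induction.* For $\|u\|_\infty\le1/2$, the product and interpolation inequalities in Hölder spaces [17] give

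$$
\|N(u)\|_{C^{7/2}}\lesssim\|u\|_\infty\|u\|_{C^{11/2}}.
$$

By (2), $\omega^{-1}$ gains two derivatives at wave numbers above 3. Equation (4) therefore implies $\|u\|_{C^{11/2}}\lesssim\delta+\sigma+\delta\|u\|_{C^{11/2}}$. For small $\delta$,

$$
\|u\|_{C^{11/2}}\lesssim\delta+\sigma,\qquad\|N(u)\|_\infty\lesssim\delta(\delta+\sigma).
$$

At resolution $\lambda_0$ this yields $\|u\|_X\lesssim\lambda_0^{-13/4}(\delta+\sigma)$. We can thus fix $\sigma_0>0$ such that the hypotheses of Step 1 hold at $\lambda_0$ whenever $\sigma,\delta\le\sigma_0$.

If instead $\sigma>\sigma_0$, apply $P_j$ to (4) at resolution $\lambda_0$, in the cell singled out by (14). This gives $c_1\lambda_0\sigma\lesssim\delta+\delta(\delta+\sigma)$, which is impossible once $\delta$ is small enough. We fix such a $\delta\le\sigma_0$.

*Step 3: descending in scale.* Since $C_*\epsilon\le1$, Step 1 can be repeated each time $\lambda$ is halved. It gives $\|u\|_X\le\epsilon$ at the smallest dyadic $\lambda$ satisfying both $\lambda\ge\Delta/\eta$ and $\lambda^3\ge C_1\sigma$. At this scale, (4), (8) and Lemma 1 imply, for $d_j\le\lambda$,

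$$
\|P_jU\|_\infty\le\|\omega P_ju\|_\infty+\|P_jN(u)\|_\infty\lesssim\epsilon\lambda^4.
$$

If $\lambda\ge2\Delta/\eta$, minimality gives $\lambda^3<8C_1\sigma$. The lower bound in (14) then exceeds $c_1\lambda^4/(8C_1)$. This is a contradiction when $\epsilon$ is a sufficiently small constant, which specifies $\epsilon$.

Hence $\lambda$ is the dyadic number in $[\Delta/\eta,2\Delta/\eta)$. It follows that $\sigma\lesssim\Delta^3$ and $\|u\|_\infty\lesssim\Delta$, which proves (b) and (c). From now on $\lambda$ has this value and constants may depend on $\eta$. In particular, $\|h\|_\lambda^2$ is comparable to $(h,\omega h)$.

*Step 4: existence.* Let $\tilde U$ be any real potential with $\|\tilde U\|_Y$ sufficiently small. By Lemma 1, $\omega^{-1}\Pi$ is bounded from $Y$ to $X$. By Lemma 2, the map $u\mapsto-\omega^{-1}\Pi[\tilde U+N(u)]$ is a contraction on a small ball of real functions of zero mean. Its fixed point $\tilde u$ satisfies, by Lemma 3,

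$$
\|\tilde u\|_X\lesssim\|\tilde U\|_Y,\qquad Q_{\tilde u}[h]\ge\tfrac12(h,\omega h).\tag{15}
$$

If $R\ln L\le c\Delta^6$, Lemma 5 allows $\tilde U=U$. The solution is $C^2$ and has $\|\tilde u\|_\infty\lesssim\Delta$. It is smooth by elliptic regularity applied to the equation for $\sqrt\rho$, because $v$ has order at most one.

*Step 5: comparison and uniqueness.* Let $u$ be any stable, weakly modulated state for $U$, let $\tilde u$ be as in (15), and put $w=u-\tilde u$. Both $u$ and $\tilde u$ have $X$ norm at most 1. Subtracting their equations gives

$$
-(w,U-\tilde U)=\int_0^1Q_{\tilde u+sw}[w]\,ds.
$$

Since $T_u$ is linear in $u$, Lemma 3 shows that the integrand equals

$$
(1-s)Q_{\tilde u}[w]+sQ_u[w]+O(\lambda^{1/2})(w,\omega w).
$$

The integral is thus at least $(w,\omega w)/5$ when $\Delta_0$ is small. With $\|f\|_\pm^2=\sum_{\mathbf k\ne0}\omega(k)^{\pm1}|f_{\mathbf k}|^2$, we obtain

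$$
\|u-\tilde u\|_+\le5\,\|U-\tilde U\|_-.\tag{16}
$$

Taking $\tilde U=U$ proves uniqueness in (a). ∎

We now turn to the disorder-induced depletion and the superfluid fraction. The first is the weight of the condensate at nonzero momenta [6,9]. The second is the response to a phase twist along a side $\mathbf e$ of the box [12,18]:

$$
\frac{n_R}{n}=1-\big(\overline{\sqrt\rho}\,\big)^2,\qquad
\frac{n_s}{n}=\min_{\theta\ \mathrm{periodic}}\overline{\rho\,|\mathbf e+\nabla\theta|^2}.
$$

Define

$$
\kappa=\frac{R}{\Delta^6},\qquad I=\frac R{L^2}\sum_{\mathbf k\ne0}\frac{S(k)}{\omega(k)^2}.
$$

The quantity $I$ is of order $R/\Delta^3$.

**Theorem 2.** *Under the assumptions of Theorem 1, fix $R>0$. With probability at least $1-C/\ln L$, every stable, weakly modulated state satisfies*

$$
\frac{n_R}{n}=\frac I4\,[1+O(\mathcal E)],\qquad1-\frac{n_s}{n}=\frac I2\,[1+O(\mathcal E)],\tag{17}
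$$

*where $\mathcal E=\sqrt{\kappa\ln(1/\kappa)}+\Delta+L^{-1/4}$. In particular, $1-n_s/n\le C\Delta^3/\ln L$.*

*Proof.* By Theorem 1(b) we may assume $\kappa\le C/\ln L$. The largest packets of $U$ need not be perturbative, so we remove them. Set $\tau=C'\sqrt{\kappa\ln(1/\kappa)}$, with $C'$ a large constant, and

$$
f_j=P_jU\;\mathbf 1\big\{|P_jU|>\tau\lambda^4\langle k_j\rangle^{-3}\big\},\qquad\tilde U=U-\sum_j\tilde P_jf_j .
$$

The potential $\tilde U=\sum_j\tilde P_j(P_jU-f_j)$ is real and has $\|\tilde U\|_Y\lesssim\tau$. This is small because $L\ge C/\Delta_0$, so Step 4 applies.

The squared cutoff divided by the variance of $P_jU$ is $\gtrsim\tau^2/\kappa$. For large $C'$, the Gaussian tail therefore gives $\mathbb E|f_j|^2\lesssim\kappa^3R\lambda^2\langle k_j\rangle^{-16}$. Since the cells have bounded overlap,

$$
\mathbb E\|U-\tilde U\|_-^2\lesssim\sum_j\frac{\mathbb E|f_j|^2}{\lambda^2+d_j^2}\lesssim\kappa^3\frac R\Delta .
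$$

By Markov's inequality, $\|U-\tilde U\|_-^2\le\kappa^2R/\Delta$ except with probability $O(\kappa)$.

Consider next the three quadratic quantities $\|U\|_-^2$, $\overline{u_1^2}$ and $B(u_1)$, where

$$
B(u)=\sum_{\mathbf k\ne0}\frac{(\mathbf e\cdot\mathbf k)^2}{k^2}\,|u_{\mathbf k}|^2.
$$

Their means are of order $R/\Delta$, exactly $I$, and exactly $I/2$, respectively; the last follows from the square symmetry. Their relative variances are $\lesssim1/(L^2\Delta)\lesssim1/L$. By Chebyshev's inequality, each is within a relative error $L^{-1/4}$ of its mean, except with probability $O(L^{-1/2})$.

Now $(h,N(\tilde u))=\int_0^1(T_{s\tilde u}+W_{s\tilde u})(h,\tilde u)\,ds$. Lemma 3 and (15) therefore give

$$
\|\tilde u+\omega^{-1}\Pi\tilde U\|_+\lesssim\tau\|\tilde u\|_+\lesssim\tau\|\tilde U\|_-.
$$

Together with (16), this yields $\|u-u_1\|_+\lesssim\tau\sqrt{R/\Delta}$. Since $\omega\gtrsim\Delta^2$, we conclude that $\overline{(u-u_1)^2}\lesssim\tau^2I$. Consequently $\overline{u^2}=I[1+O(\mathcal E)]$ and $B(u)=\frac12I[1+O(\mathcal E)]$.

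Finally, $\|u\|_\infty\lesssim\Delta$. The depletion is the spatial variance of $\sqrt{1+u}$, which equals $\frac14\overline{u^2}\,[1+O(\Delta)]$. For the superfluid fraction, write

$$
\overline{\rho|\mathbf e+\nabla\theta|^2}=1+2\,\overline{u\,\mathbf e\cdot\nabla\theta}+\overline{\rho|\nabla\theta|^2}.
$$

Bounding $\rho$ in the last term by $1\pm\|u\|_\infty$ and minimizing gives $1-n_s/n=B(u)[1+O(\Delta)]$. ∎

For the interaction of Ref. [10], $I\simeq R/(2\Delta^3)$ when $\Delta\ll1\ll L\Delta$, and (17) reproduces the zero-temperature disorder terms found there. These formulas thus remain accurate for as long as a stable, weakly modulated state exists. That state disappears long before they predict a substantial loss of superfluidity. Throughout the range $\Delta^6\ll R\ln L\ll\Delta^3$, the criterion of Ref. [10] is satisfied, but the state it describes does not exist.

The constants in Theorem 1 are not explicit. To estimate the scale, we compute the next Taylor coefficient for $\omega=\Delta^2+(k-1)^2/4$. This is a formal perturbative calculation and is not used in either theorem. Put

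$$
G=\frac1\omega,\qquad K=RSG^2,\qquad\Gamma=\frac{k^2+p^2+|\mathbf k-\mathbf p|^2}{16}.
$$

Iterating (4) and applying Wick's theorem at $L\to\infty$, the term of order $R^2$ in $\mathbb E\,\overline{u^2}$ is

$$
\int\frac{d^2k\,d^2p}{(2\pi)^4}\,\Gamma^2\big[\,2G_{\mathbf k}^2K_{\mathbf p}K_{\mathbf k-\mathbf p}+8G_{\mathbf k}K_{\mathbf k}K_{\mathbf p}G_{\mathbf k-\mathbf p}\big]+O(R^2\Delta^{-8}).
$$

As $\Delta\to0$, all three momenta lie on the ring. There $\Gamma=3/16$, and the angular integrations give $1/(2\sqrt3\,\pi^3)$. The radial integrals of $G$, $G^2$ and $G^3$ are $2\pi/\Delta$, $\pi/\Delta^3$ and $3\pi/(4\Delta^5)$. The term therefore equals $7(3/16)^2R^2/(\sqrt3\,\Delta^9)$ to leading order, and

$$
\frac{n_R}{n}\simeq\frac{R}{8\Delta^3}\Big[1+\frac{21\sqrt3}{128}\,\frac{R}{\Delta^6}+\cdots\Big].\tag{18}
$$

In physical units, let $g$ be the contact coupling and $R_B=R_0/ng^2$ the disorder parameter of Ref. [10], where $R_0$ is the white-noise intensity. Then $R=(mg/4\hbar^2)R_B$, and the energy unit is $4ng$ near the instability. The threshold of Theorem 1 is the point where

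$$
\frac{mg}{\hbar^2}\,R_B\Big(\frac{2ng}{\Delta}\Big)^6\ln(k_rL)
$$

reaches a constant. For the dysprosium example of Ref. [10], take $ng=5$ nK, $\Delta=2$ nK, $mg/2\pi\hbar^2=0.025$ and $R_B=8\times10^{-4}$. The earlier validity parameter $(mg/\hbar^2)R_B(2ng/\Delta)^3$ is about $0.016$. The relative correction in (18), however, is about 9.

In conclusion, weak Gaussian disorder moves the roton instability of a planar dipolar condensate from $\Delta=0$ to a gap of order $(R\ln L)^{1/6}$. Above this gap the Huang–Meng formulas hold with a controlled error, and the gas is almost fully superfluid. Below it, any stable state must have a density contrast exceeding a fixed constant. These results concern zero-temperature mean-field theory and locate the threshold up to a constant factor. They do not decide whether the gas then collapses or forms a strongly modulated superglass, which will depend on stabilizing terms such as those of Refs. [3,4].

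---

[1] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[2] A. Boudjemâa and G. V. Shlyapnikov, Phys. Rev. A **87**, 025601 (2013).

[3] Z.-K. Lu, Y. Li, D. S. Petrov, and G. V. Shlyapnikov, Phys. Rev. Lett. **115**, 075303 (2015).

[4] Y.-C. Zhang, F. Maucher, and T. Pohl, arXiv:1903.06161.

[5] J. Kalia *et al.*, arXiv:2611.27976.

[6] K. Huang and H. F. Meng, Phys. Rev. Lett. **69**, 644 (1992).

[7] S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B **49**, 12938 (1994).

[8] C. Krumnow and A. Pelster, Phys. Rev. A **84**, 021608(R) (2011); M. Ghabour and A. Pelster, Phys. Rev. A **90**, 063636 (2014).

[9] C. A. Müller and C. Gaul, arXiv:1202.3489.

[10] A. Boudjemâa, Phys. Lett. A **379**, 2484 (2015), arXiv:1505.07758.

[11] A. Boudjemâa, arXiv:1509.08506.

[12] D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, arXiv:2403.08416; K. T. Geier *et al.*, arXiv:2407.17558.

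[13] J. P. Corson, R. M. Wilson, and J. L. Bohn, arXiv:1301.1991 and arXiv:1304.7022.

[14] S. K. Nandi, G. Biroli, and G. Tarjus, arXiv:1507.06422.

[15] J. Sjöstrand, Math. Res. Lett. **1**, 185 (1994).

[16] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Chap. 3.

[17] H. Bahouri, J.-Y. Chemin, and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011), Chap. 2.

[18] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
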